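# DISCONTINUOUS QUANTUM TRANSITIONS OF THE METALLIC SPIN GLASS AT WEAK AND STRONG FILLING

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero temperature transition of the infinite range metallic Ising spin glass is located in the limits of weak and strong filling, with full quantum dynamics and without replicas. For a band of width $2E_0$ and a small fixed number $n$ of electrons or holes per site, the transition is proved to be of first order and to occur at $J=(27/32+o(1))E_0/\sqrt{n\ln(1/n)}$. The Edwards–Anderson parameter per carrier jumps from $o(1)$ to $64/81+o(1)$. The limiting ground state energy and order parameter are obtained on both sides. At fixed chemical potential just inside the band edge, a jump of the filling is also proved.

## 1 Introduction

In a metallic spin glass the same electrons carry the current and supply the moments that freeze. Hopping and frustrated exchange therefore compete even at zero temperature, and the outcome depends on the filling. Oppermann and Rosenow [1, 2] studied this competition in the $Q$-static approximation of [3]. For a semicircular band they found a quantum tricritical point at $E_F=(1-\sqrt{5/8})^{1/2}E_0$ and inferred discontinuous transitions at weaker and stronger filling. The position and size of these discontinuities were left open.

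Quantum dynamics was included in the Landau theory of the continuous transition [4], in a dynamical CPA study at half filling [5], and in numerical work on the related random $t$–$J$ model [6]. Rigorous free energy formulae exist for the classical model without hopping [7]. To our knowledge the discontinuous transition of the metallic model has been neither proved nor located.

We do both for weak and strong filling. A few electrons can select a subset of sites with exceptionally favourable couplings, and beyond a threshold they all bind to this subset at once. Finding the subset is the largest average submatrix problem [8, 9]. The resulting transition resembles that of the quantum random energy model [10, 11], but here the bound states keep tails of finite weight, which fix the numbers $27/32$ and $64/81$. The main new tool is a variational comparison of random hopping with independent chains. It respects the Pauli principle and needs no positive path integral.

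## 2 The Metallic Fermionic Ising Spin Glass

The hamiltonian on $N$ sites is
$$H=-\sum_{a,b,s}T_{ab}\,c^\dagger_{as}c_{bs}-\sum_{a<b}J_{ab}\sigma_a\sigma_b,\qquad \sigma_a=n_{a\uparrow}-n_{a\downarrow}.\tag{1}$$
Here $T$ is a real symmetric Gaussian (GOE) matrix with off-diagonal variance $E_0^2/4N$. The $J_{ab}=J_{ba}$ are independent centred Gaussians of variance $J^2/N$, and $J_{aa}=0$. We use units with $E_0=2$. The number of electrons is $k=\lfloor nN\rfloor$, and we ignore the rounding. Particle–hole conjugation carries all results over to filling $2-n$.

Put
$$L=\ln(1/n),\qquad J=\frac{j}{\sqrt{nL}},\qquad J_{ab}=jG_{ab},\qquad V(\sigma)=\tfrac12\,\sigma\cdot G\sigma .$$
Then $G_{ab}$ has variance $1/(kL)$ and $-H=K+jV$, where $K$ denotes the hopping sum.

The largest eigenvalue $\mathcal E(j)$ of $K+jV$ is convex in $j$. By Gaussian concentration, $\mathcal E/k$ differs from its mean by an amount that vanishes almost surely. We let $N\to\infty$ along any subsequence on which the mean converges for all $j$, and call the limit $e(j)$. Such subsequences exist by convexity.

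As in [12], the Edwards–Anderson parameter is defined by maximising over equilibrium states. Thus $q(j)$ is the largest limit point of $N^{-1}\sum_a\langle\sigma_a\rangle^2$ over states whose energy per site tends to that of the ground state. Since $H$ is invariant under a global spin flip, $q>0$ means spontaneous freezing.

Throughout, $o(1)$ denotes a quantity that vanishes when first $N\to\infty$ and then $n\to0$, almost surely and uniformly for bounded $j\ge0$. Constants $C$ do not depend on $n$ or $N$.

### 2.1 Phase Diagram

Define
$$W(m)=2\big(1-\sqrt{1-m}\big),\qquad h_j(m)=jm^2-W(m),\qquad \Psi(j)=\max_{0\le m\le1}h_j(m).$$
With $y=\sqrt{1-m}$ one has $h_j=(1-y)[j(1-y)(1+y)^2-2]$. The maximum of $(1-y)(1+y)^2$ is $32/27$, attained at $y=1/3$. Hence the maximisers of $h_j$ are:

- $m=0$ for $j<j_*=27/16$;
- $m=0$ and $m=8/9$ for $j=j_*$;
- the larger root $m(j)$ of $2jm\sqrt{1-m}=1$ for $j>j_*$.

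Note that $m(j_*)=8/9$.

**Theorem 1 (fixed filling).** The binding energy per electron is
$$e(j)=2+\Psi(j)+o(1).\tag{2}$$
For every sufficiently small $n$ there is a point $j_n=27/16+o(1)$ at which $e$ has a kink. Both one-sided derivatives of $e$, and the order parameter, obey
$$e'(j),\ \ \frac{q(j)}n\ =\ \begin{cases}o(1),& j<j_n,\\ m(j)^2+o(1),& j>j_n.\end{cases}\tag{3}$$

**Theorem 2 (fixed chemical potential).** There are constants $n_0,\delta_0,J_1>0$ with the following property. Let $\mu=-E_0+\delta$ with $0<\delta<\delta_0$. As $J$ increases from zero, the zero temperature grand potential has a kink at some $J(\mu)<J_1$. Below $J(\mu)$ the filling is asymptotic, as $\delta\to0$, to the free value $4\delta^{3/2}/3\pi$. At $J(\mu)$ it jumps to at least $n_0$.

### 2.2 First Order Transition: Location and Special Features

In the original units Theorem 1 places the transition at
$$J_*=\Big(\frac{27}{32}+o(1)\Big)\frac{E_0}{\sqrt{n\ln(1/n)}} .\tag{4}$$
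The discontinuity is present at each small fixed $n$. In the limit, $q/n$ jumps from $0$ to $64/81$, and the kinetic energy per electron jumps from $-E_0$ to $-E_0/3$. The static expression $J_c=3\pi E_0(1-E_F^2/E_0^2)^{-3/2}/32$ of [1] behaves like $E_0/8n$ at weak filling. The true transition thus comes earlier by a factor that diverges as $n\to0$.

The two ensembles are inequivalent here. At couplings as large as (4), the grand canonical system skips the small fillings, so the theorems describe different transitions. We do not prove that the dense phase of Theorem 2 is a glass, nor that $q$ vanishes identically below $j_n$. Intermediate fillings, including the tricritical point itself, are not covered.

## 3 Sparse Spin Configurations

Let $\Sigma$ be the set of vectors in $\{0,\pm1\}^N$ with at most $k$ nonzero entries. It has at most $e^{kL+Ck}$ elements. The statements of this section hold almost surely for large $N$. We use standard facts on nets, concentration and random matrices [13].

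### 3.1 The Hopping Matrix

We have $\|T\|\to2$. The polynomials $P_0=1$, $P_1=x$, $P_{l+1}=xP_l-P_{l-1}$ are orthonormal for the semicircle law. Let $e_a$ be the orbital of site $a$.

**(T)** Given $R$ and $\tau>0$, there is $\alpha_0>0$ with the following property. For every set $S$ of at most $\alpha_0N$ sites, the Gram matrix of the vectors $P_l(T)e_a$, with $a\in S$ and $l\le R$, is within $\tau$ of the unit matrix in norm.

To see this, condition on the eigenvalues and put $p=P_lP_{l'}$, so that $N^{-1}\operatorname{tr}p(T)\to\delta_{ll'}$. For a fixed unit vector $v$, concentration on the sphere shows that $v\cdot p(T)v$ deviates from this value by $\tau'$ with probability at most $e^{-c\tau'^2N}$. The unit vectors with at most $\alpha_0N$ nonzero entries have a $1/4$-net of size $(9e/\alpha_0)^{\alpha_0N}$. A union bound controls each of the $(R+1)^2$ blocks when $\alpha_0$ is small.

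### 3.2 The Exchange Matrix

Obtain $\tilde G$ from $G$ by deleting all entries of modulus above $L^{1/4}/\sqrt{kL}$. Then
$$\tilde G_{ab}^{\,2}\le\frac1{k\sqrt L},\qquad \max_{\sigma\in\Sigma}|\sigma\cdot(G-\tilde G)\sigma|=o(k).\tag{5}$$
Indeed, $X=\sqrt{kL}\,(G-\tilde G)_{ab}$ satisfies $\mathbb E e^{\lambda X}\le e^{\epsilon_L\lambda^2}$ for $|\lambda|\le1$, with $\epsilon_L\to0$. Chernoff's bound gives probability at most $2e^{-4kL}$ for a change of $V(\sigma)$ by $3\sqrt{\epsilon_L}\,k$, and we sum over $\Sigma$.

The entries of $\tilde G$ are sub-Gaussian with variance parameter $1/(kL)$. The next two statements therefore hold for both $G$ and $\tilde G$. The first is the usual norm bound.

**(G1)** $\|G\|\le C/\sqrt{nL}$.

**(G2)** Fix $r$. Let $\lambda\le2$ and $|S|\le\lambda k$. Every symmetric matrix $M$ supported on $S\times S$, of rank at most $r$ and with $\operatorname{tr}M^2=1$, satisfies $|\operatorname{tr}GM|\le2\sqrt\lambda+o(1)$.

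For fixed $M$ the variance parameter of $\operatorname{tr}GM$ is at most $2/(kL)$. These matrices have an $\epsilon$-net of size $\exp(\lambda kL+C_{r,\epsilon}k)$, so the maximum over the net is at most $2\sqrt\lambda+o(1)$. A difference of two such matrices splits into two of rank at most $r$. Passing to all $M$ therefore costs only a factor $(1-2\epsilon)^{-1}$, which proves (G2).

Write $G_S$ for the restriction to $S$. Then $\|G_S\|\le3$ for $|S|\le2k$. For $|S|\le k$, removing the $r$ eigenvalues of largest modulus leaves a matrix of norm at most $3/\sqrt r$. Moreover,
$$|V(z)|\le(\sqrt\lambda+o(1))\,|z|^2\quad\text{if $z$ has at most $\lambda k$ nonzero entries.}\tag{6}$$

### 3.3 Deep Patterns and Their Overlap Gap

A *pattern* is a vector $A\in\Sigma$ with exactly $k$ nonzero entries. The following facts are of a kind familiar from [8, 9, 14]. We prove the versions needed.

**(G3)** There is a set $S$ of $k$ sites with $V(1_S)=k-o(k)$.

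For two patterns, let $\rho_+k$ and $\rho_-k$ count the common sites with equal and with opposite signs.

**(G4)** For each $\gamma\in(0,0.01)$ there is $\kappa>0$ such that, for small $n$, two patterns with $V\ge(1-\kappa)k$ never have $\rho_+\in[0.1,1-\gamma]$.

Put $\omega=\rho_++\rho_-$ and $\rho=\rho_+-\rho_-$. The sum $V(A)+V(A')$ has variance parameter at most $k(1+\rho^2)/L$. The expected number of pairs with these overlaps and with both values at least $(1-\kappa)k$ is thus at most
$$\exp\Big\{kL\Big[2-\omega-\frac{2(1-\kappa)^2}{1+\rho^2}\Big]+Ck\Big\}.\tag{7}$$
Since $(1+\rho^2)(2-\omega)\le2-\omega(1-\omega)^2-4\rho_+\rho_-$, such pairs exist only if
$$\omega(1-\omega)^2+4\rho_+\rho_-\le4\kappa+o(1).$$
The left side is bounded away from zero for $\rho_+\in[0.1,1-\gamma]$. This proves (G4).

For (G3), use the Gaussian matrix and let $Z$ count the sets with $V(1_S)\ge k$. The Gaussian tail gives $\mathbb EZ\ge e^{-Ck}$, while (7) with $\kappa=0$ gives $\mathbb EZ^2\le e^{Ck}$. Hence $\mathbb P(Z>0)\ge e^{-Ck}$. The maximum of $V(1_S)$ deviates from its mean by $y$ with probability at most $2e^{-y^2L/k}$. It is therefore at least $k-Ck/\sqrt L$. Equation (5) transfers the result to $\tilde G$.

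Fix $\gamma$ and call a pattern *deep* if $V\ge(1-\kappa)k$. By (G4), the relation $\rho_+>1-\gamma$ is an equivalence relation on deep patterns. Choose one representative $A_c$ from each class and set
$$\rho_c(z)=A_c\cdot z/k .$$
A deep pattern has $\rho_c\ge1-2\gamma$ for its own class and $\rho_c<0.1$ for all others.

Let $\mathcal Z$ be the set of vectors in $[-1,1]^N$ with at most $k$ nonzero entries. For $z\in\mathcal Z$, at most one class has $\rho_c(z)>0.55$. Otherwise two representatives would agree on more than $0.1k$ sites.

In Sections 4 and 5 we form $V$ with $\tilde G$ and omit the tilde. By (5) this changes energies by $o(k)$.

## 4 Mapping Random Hopping onto Independent Chains

Call a function *admissible* if it has the form
$$U(z)=\alpha V(z)+x\cdot z+k\sum_c y(\rho_c(z)),\tag{8}$$
where $|\alpha|\le C$, $|x|^2\le Ck$, and $y$ is $C$-Lipschitz and vanishes on $(-\infty,0.58]$. The vector $x$ may depend on the disorder. Our central estimate is the operator inequality
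$$K+U(\sigma)\ \le\ 2k+\max_{z\in\mathcal Z}\Big[U(z)-\sum_aW(|z_a|)\Big]+o(k),\tag{9}$$
which holds uniformly over admissible $U$. This section reduces (9) to a model of independent chains, and Section 5.1 solves that model. Half-infinite chains are the familiar baths of dynamical mean field theory [15]. Here they enter only through trial states.

### 4.1 The Interpolating Model

Add orbitals $d_{a,l,\nu}$ with $l\ge0$ and $\nu\ge1$. For fixed $a$ and $\nu$ they form a half-infinite chain with unit hopping, and we call $\nu$ the layer. Now $K=\sum_pK_p$ includes the chains, with $p$ labelling the electrons and $\|K_p\|\le3$.

For $0\le u\le1$, let $\sigma_a$ be the spin in the orbital
$$f_a=\sqrt u\,e_a+\sqrt{1-u}\,d_{a,0,1}.$$
Let $\Lambda(u)$ be the top of the spectrum of $K+U(\sigma)$ on antisymmetric $k$-electron states. The original model is an invariant sector of the case $u=1$. We shall prove
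$$\Lambda(1)\le\Lambda(0)+o(k).\tag{10}$$

Let $s_p$ be the spin of electron $p$, and let $\eta_p$ be the spin configuration of the other electrons. Then
$$U=U(\eta_p)+\Phi_p,\qquad \Phi_p=\sum_a\big[U(\eta_p+s_pe_a)-U(\eta_p)\big]\,|f_a\rangle\langle f_a|_p .$$
Only configurations allowed by the Pauli principle enter the expectation values below.

Let $\zeta$ rise linearly from $0$ at $0.55$ to $1$ at $0.57$ and be constant elsewhere. Put
$$w_a(\eta)=|\alpha|\,|(G\eta)_a|+|x_a|+C\sum_c|A_{c,a}|\,\zeta(\rho_c(\eta)).$$
This bounds $|U(\eta\pm e_a)-U(\eta)|$. From (G1), (5) and (G2), respectively, we get
$$\sum_aw_a(\eta)^2\le\frac{CN}L,\qquad |w_a(\eta\pm e_b)-w_a(\eta)|^2\le\frac C{k\sqrt L},\qquad \sum_p\Phi_p^2\le Ck.\tag{11}$$
The last bound holds on antisymmetric states. It uses the facts that at most $k$ sites are occupied, each by at most two electrons, and that $\|G_S\|\le3$.

Rotate all $f_a$ by a one-electron generator $\Omega$ of norm one. Then $\langle U\rangle$ changes at the rate $\sum_p\langle[\Phi_p,\Omega_p]\rangle$, whose modulus is at most $Ck$ by (11). Hence $\Lambda$ is continuous and
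$$|\Lambda(u)-\Lambda(0)|\le C\sqrt u\,k.\tag{12}$$

### 4.2 Transfer of Electrons into an Empty Layer

Fix small $\delta,\tau$ and a large integer $R$. Let $\chi$ rise linearly from $0$ at $\delta$ to $1$ at $2\delta$ and be constant elsewhere. Put $\chi_a=\chi(w_a(\eta_p))$ and $v_l=(1-l/R)_+$. On electron $p$ define
$$\mathcal A_a=\sum_lv_l\,|d_{a,l,2}\rangle\langle P_l(T)e_a|,\qquad B_p=\sum_a\chi_a\mathcal A_a,\qquad B^0_p=\sum_a|d_{a,0,2}\rangle\langle e_a| .$$
Thus $B_p$ transfers the surroundings of those sites at which the other electrons produce an appreciable field. By (11), the sites with $w_a>\delta/2$ number at most $CN/(\delta^2L)$. For small $n$, (T) applies to them, and $\|B_p\|^2\le2$.

Choose a normalised state $\psi$ within $\epsilon^3$ of $\Lambda(u)$. We may assume that layer 2 is empty, after shifting all layers $\nu\ge2$ up by one. Put
$$X=\sum_p(B_p-B_p^\dagger),\qquad \Omega=\sum_p(B_p^0-B_p^{0\dagger}).$$
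Both operators are symmetric in the electrons, so they preserve antisymmetry.

The rotation $e^{\epsilon\Omega}$ turns $f_a$ into
$$\sqrt u\cos\epsilon\;e_a+\sqrt{1-u}\;d_{a,0,1}+\sqrt u\sin\epsilon\;d_{a,0,2}.$$
A rotation of the layers commutes with $K$, so these orbitals define the model with parameter $u\cos^2\epsilon$. In that model we use the trial state $e^{\epsilon X}\psi$. Its interaction energy equals the expectation of the old $U$ in $e^{-\epsilon\Omega}e^{\epsilon X}\psi$.

Neither $K$ nor the old $U$ changes which electrons are in layer 2. First order terms in $\epsilon$ therefore vanish. At second order, only the transfer and return of the same electron contributes. Put $D_p=B_p-B_p^0$, and note that $B_p^{0\dagger}B_p$ is hermitian and $\Phi_pD_p=0$. The change of energy is then
$$\epsilon^2\sum_p\operatorname{Re}\Big(\langle B_p\psi,[K,B_p]\psi\rangle-\langle D_p^\dagger D_p\psi,\Phi_p\psi\rangle\Big)+O_N(\epsilon^3).\tag{13}$$
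All operators are bounded, so the remainder is uniform in $u$ at fixed $N$. There are three contributions to estimate.

*Hopping of the transferred electron.* Fix the configuration of the others. The recursion for $P_l$ matches the chain hopping, so only the differences $v_{l\pm1}-v_l$ survive in $[K_p,B_p]$. By (T), its norm is at most $C/R$. These terms total at most $Ck/R$.

*Hopping of another electron $p'$.* The operators $\mathcal A_a$ have orthogonal ranges, so
$$\operatorname{Re}\langle B_p\psi,[K_{p'},B_p]\psi\rangle=-\tfrac12\sum_a\langle\mathcal A_a\psi,[\chi_a,[\chi_a,K_{p'}]]\,\mathcal A_a\psi\rangle .$$
Fix the configuration $\eta'$ of the remaining $k-2$ electrons. Then $\chi_a$ is a constant plus an operator $g_a$ on electron $p'$. By (11), $\|g_a\|^2\le C/(\delta^2k\sqrt L)$. For large $N$, $g_a$ vanishes unless $w_a(\eta')>\delta/2$. On this set of sites, (T) gives $\sum_a\mathcal A_a^\dagger\mathcal A_a\le2$. Summing over all pairs $p,p'$ gives at most $Ck/(\delta^2\sqrt L)$.

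*Interaction.* Fix $\eta_p$ and let $S=\{a:w_a>\delta\}$. We have
$$D_p^\dagger D_p=\sum_a(1-\chi_a)^2|e_a\rangle\langle e_a|+\Theta,\qquad \Theta=\sum_{a\in S}\sum_{l\ge1}\chi_a^2v_l^2\,|P_l(T)e_a\rangle\langle P_l(T)e_a| .$$
In the first sum only sites with $w_a\le2\delta$ occur, so it contributes at most $2\delta\|\psi\|^2$.

By (T), $\|\Theta\|\le2$ and $\|\Theta1_S\|\le2\tau$. Split $\Phi_p\psi$ into its parts on sites outside and inside $S$. Then $\Theta$ contributes at most $2\delta\|\psi\|^2+2\tau\|\psi\|\,\|\Phi_p\psi\|$. Summing over configurations and electrons, and using (11), gives at most $C(\delta+\tau)k$.

Together these estimates show that
$$\Lambda(u\cos^2\epsilon)\ge\Lambda(u)-C\epsilon^2k\Big(\delta+\tau+\frac1R+\frac1{\delta^2\sqrt L}\Big)-O_N(\epsilon^3).$$
Iterate from $u=1$ and let $\epsilon\to0$ at fixed $N$. With (12) we obtain, for every $u\in(0,1)$,
$$\Lambda(1)\le\Lambda(0)+Ck\Big[\sqrt u+\Big(\delta+\tau+\frac1R+\frac1{\delta^2\sqrt L}\Big)\ln\frac1u\Big].$$
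Choose first $u$, then $\delta,\tau,R$, and finally $n$. This proves (10).

## 5 The Ground State Energy

We need a version of the IMS localisation formula. Let $\theta_i(\sigma)$ be real functions with $\sum_i\theta_i^2=1$. Suppose the vector $(\theta_i)$ changes by at most $\Delta$ in norm when one electron is added. Then
$$\Big|\sum_i\langle\theta_i\psi,K\theta_i\psi\rangle-\langle\psi,K\psi\rangle\Big|\le6k\Delta^2 .\tag{14}$$
Indeed, write $\theta_i=\theta_i(\eta_p)+g_i$. The error for electron $p$ is $\sum_ig_iK_pg_i-\frac12\{\sum_ig_i^2,K_p\}$, whose norm is at most $6\Delta^2$.

### 5.1 Solution of the Chain Model

At $u=0$ the number of electrons in each chain is conserved. We may therefore fix the set $S$ of occupied chains in layer 1, with $|S|\le k$. In any state of this sector, the vector $z=\langle\sigma\rangle$ belongs to $\mathcal Z$.

A chain with a potential $b>1$ on its end orbital has exactly one eigenvalue above $2$, namely $b+1/b$. For the opposite sign of the potential it has none. By the Pauli principle, the hopping energy $K^{(a)}$ of a chain containing $k_a$ electrons satisfies
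$$\langle K^{(a)}\rangle+b|z_a|\le2k_a+b+1/b-2 .$$
The optimal choice is $b=(1-|z_a|)^{-1/2}$. Every electron outside layer 1 contributes at most $2+o(1)$. Hence
$$\langle K\rangle\le2k-\sum_aW(|z_a|)+o(k).\tag{15}$$

It remains to replace $\langle U(\sigma)\rangle$ by $U(z)$. Let $\xi_1,\dots,\xi_r$ be unit eigenvectors for the $r$ eigenvalues of $G_S$ of largest modulus. Use (14) to localise each $\xi_i\cdot\sigma$ in an interval of length $\delta\sqrt k$.

Localise the overlaps as well. On each component, either all $\rho_c$ are below $0.58$, or one specified $\rho_c$ lies in an interval of length $\delta$ above $0.56$. This is possible because at most one overlap exceeds $0.55$. For the combined partition $\Delta^2=O(1/k)$, so the energy error is bounded as $N\to\infty$.

In each normalised component, with its own $z=\langle\sigma\rangle$, Section 3.2 gives
$$|\langle U(\sigma)\rangle-U(z)|\le Ck\,(r^{-1/2}+r\delta^2+\delta).$$
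Take $r$ large and then $\delta$ small. Together with (15) and (10), this proves (9).

Now put $F_j(z)=jV(z)-\sum_aW(|z_a|)$. By (6),
$$F_j(z)\le\sum_ah_j(|z_a|)+o(k)\le k\Psi(j)+o(k).\tag{16}$$
With (9), this is the upper bound in (2).

### 5.2 The Bound State Determinant

Take $S$ from (G3) and $m\in(0,1)$. The sequence $\sqrt m\,(1-m)^{l/2}$ is normalised and has chain energy $2\sqrt{1-m}$. Let $(c_l)$ be a normalised truncation of it. Put a spin-up electron in each of the orbitals
$$\sum_lc_lP_l(T)e_a,\qquad a\in S,$$
and let $\Gamma$ be the projector onto their span.

By (T), these orbitals are orthonormal up to $o(1)$ in norm, and
$$\langle K\rangle=2k\sum_lc_lc_{l+1}+o(k),\qquad z_a:=\Gamma_{aa}=c_0^2+o(1)\quad(a\in S).$$
Wick's theorem gives $\langle V\rangle=V(z)-\frac12\sum_{a,b}G_{ab}\Gamma_{ab}^2$. The exchange term is $O(\sqrt k)$ by (5). The part of $V(z)$ within $S$ equals $c_0^4k+o(k)$.

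For the remaining part we average over $T$ at fixed $G$. The law of $T$ and the event in (T) are invariant under permutations of the sites. Also $0\le z_a\le1$ and $\sum_az_a=k$. Hence $\mathbb E\,z_az_b$ takes a single value, at most $2n$, when exactly one index lies outside $S$. It takes a single value, at most $2n^2$, when $a\ne b$ both lie outside $S$. By (G1), these terms contribute at most
$$C\|G\|\,\big(n\sqrt{kN}+n^2N\big)\le Ck/\sqrt L .$$
The exceptional disorder events have vanishing probability and contribute $o(k)$. Removing the truncation gives $e(j)\ge jm^2+2\sqrt{1-m}-o(1)$ for every $m$. This completes the proof of (2).

## 6 Discontinuity and Spin Glass Order

The limit (2) alone would still allow a steep crossover at fixed $n$. To exclude this we classify the states of low energy. It suffices to argue along sequences $n\to0$ on which $j$ converges.

### 6.1 Nearly Optimal States

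Suppose $z\in\mathcal Z$ has $F_j(z)\ge k\Psi(j)-o(k)$. Enlarge its support to a set of $k$ sites. By (16), all but $o(k)$ of the numbers $|z_a|$ on this set are within $o(1)$ of a maximiser of the limiting function $h_j$. There are three cases.

- If $\lim j<j_*$, then $|z|^2=o(k)$.
- If $\lim j>j_*$, then $|z-m(j)A|^2=o(k)$ for some pattern $A$. Near equality in (16) forces $V(A)=k-o(k)$.
- If $\lim j=j_*$, then $z$ is within $o(\sqrt k)$ of $\frac89A'$, where $A'\in\Sigma$ has $\lambda k$ nonzero entries. Equation (6) gives $F_j(z)\le\frac43(\lambda^{3/2}-\lambda)k+o(k)$. Hence $\lambda$ is $o(1)$ or $1-o(1)$, and one of the preceding descriptions applies.

Call a state *nearly optimal* if $\langle K+jV\rangle\ge\mathcal E-o(k)$. For such a state and every admissible $O$,
$$\langle O\rangle\le\max\Big\{O(0),\ \max_AO\big(m(j)A\big)\Big\}+o(k).\tag{17}$$
Here $A$ ranges over patterns with $V(A)=k-o(k)$. The second entry occurs only if $\lim j\ge j_*$, in which case $m(j)\ge8/9-o(1)$.

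To prove (17), apply (9) to $U=jV+\epsilon O$ and use (2). Since $|O|\le Ck$, the maximising vector $z$ satisfies
$$F_j(z)\ge k\Psi(j)-C\epsilon k-o(k),\qquad \langle O\rangle\le O(z)+o(k)/\epsilon .$$
Let $\epsilon\to0$ slowly. The classification above applies to $z$, and $O$ is $C\sqrt k$-Lipschitz on $\mathcal Z$. This gives (17).

### 6.2 The Kink

Call a state *outer* if it is supported where all $\rho_c\le0.66$. Call it *inner* if it is supported where one specified $\rho_c\ge0.62$.

Let $Y_{\rm in}$ and $Y_{\rm out}$ be functions of the form $k\sum_cy(\rho_c)$, where $y$ rises from $0$ to $1$ on $[0.58,0.62]$ and on $[0.66,0.70]$, respectively. Both vanish at $z=0$ and equal $k$ at $z=m(j)A$.

On outer states $Y_{\rm out}=0$. Equation (17) with $O=\pm V-Y_{\rm out}$ shows that a nearly optimal outer state has
$$\langle V\rangle=o(k).\tag{18}$$
On inner states $Y_{\rm in}=k$. The choice $O=Y_{\rm in}$ shows that a nearly optimal inner state requires the second entry in (17). The choices $O=V$ and $O=Y_{\rm in}-V$ then give
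$$\langle V\rangle=m(j)^2k+o(k).\tag{19}$$

Now take a ground state of the untruncated hamiltonian (1). Decompose it into one outer component and inner components, using a partition that varies only for $0.62\le\rho_c\le0.66$. Then $\Delta\le C/k$. By (14), some normalised component lies within $O(1/k)$ of the ground state energy.

By the variational principle, every limit point of $\langle V\rangle/k$ in this component is a subgradient of $e$ at $j$. So wherever $e'(j)$ exists, it equals either $o(1)$ or $m(j)^2+o(1)$. The second value is at least $64/81-o(1)$.

Since $e'$ is nondecreasing and takes no intermediate value, it jumps from the first range to the second at a single point $j_n$. Equation (2) forces $j_n=j_*+o(1)$. This proves the statements about $e'$ in Theorem 1.

### 6.3 The Order Parameter

Consider states whose energy per site tends to that of the ground state. Put $x=\langle\sigma\rangle$, so that $|x|^2\le k$ and $\langle x\cdot\sigma\rangle=|x|^2$.

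For $j<j_n$, the subgradient property gives $\langle V\rangle\le o(k)$. Take $O=x\cdot\sigma-2V$. Then $O(m(j)A)\le[m(j)-2m(j)^2]k+o(k)<0$, so (17) gives $|x|^2=o(k)$.

For $j>j_n$, the choice $O=x\cdot\sigma$ gives $|x|^2\le m(j)\sqrt k\,|x|+o(k)$. Hence $q/n\le m(j)^2+o(1)$.

For the opposite inequality, use the component found in Section 6.2. By (18) it cannot be outer, so it is inner for some class $c$. Choose $y\ge0$ equal to $1$ on $[0.62,\,m(j)-3\gamma]$ and to $0$ outside $[0.58,\,m(j)-2\gamma]$. The function $O=k\sum_cy(\rho_c)$ vanishes on both entries of (17). The event $\rho_c\le m(j)-3\gamma$ therefore has probability $o(1)$, and
$$|x|\ge A_c\cdot x/\sqrt k\ge\big(m(j)-3\gamma-o(1)\big)\sqrt k .$$
Since $\gamma$ is arbitrary, the proof of Theorem 1 is complete.

## 7 The Grand Canonical Model

### 7.1 Energy of the Dilute Metal

Here $J$ stays bounded as $n\to0$. Let $\varepsilon(n,J)$ be the ground state energy per site, along a convergent subsequence. The semicircle law gives
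$$\varepsilon(n,0)=-2n+\tfrac35(3\pi/4)^{2/3}n^{5/3}(1+o(1)).$$
We claim that, for small $n$,
$$\varepsilon(n,0)-Cn^{11/6}\sqrt L\ \le\ \varepsilon(n,J)\ \le\ \varepsilon(n,0).\tag{20}$$
The upper bound follows by using the Fermi sea as a trial state, since its mean exchange energy is zero.

For the lower bound, put $\vartheta=n^{1/6}\sqrt L$ and $\hat J=(J_{ab})$. We estimate $\vartheta K+\frac12\sigma\cdot\hat J\sigma$ by dividing the electrons into two equal groups, as in [16]. Take $k$ even; one additional electron is immaterial.

Fix the positions and spins of the first group, with spin configuration $\sigma'$, and put $\varphi=(1-1/k)\hat J\sigma'$. By antisymmetry, the operator is bounded by twice the sum of the $k/2$ largest eigenvalues of
$$(\vartheta T+\varphi)\oplus(\vartheta T-\varphi),$$
maximised over $\sigma'\in\Sigma$. Here $\varphi$ acts as a diagonal matrix.

Uniformly in $\sigma'$ we have
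$$\sum_a\varphi_a^2\le Ck,\qquad\Big|\sum_a\varphi_a\Big|\le Ck\sqrt L,\qquad\sum_{a\in S}\varphi_a^2\le CnLk\quad(|S|\le k).$$
These follow from (G1), a Gaussian union bound over $\Sigma$, and (G2), respectively.

Since $\vartheta^2\gg nL$, fewer than $k$ sites have $|\varphi_a|>\vartheta/4$. The sum of $|\varphi_a|$ over them is at most $CnLk/\vartheta$. Removing their fields changes the bound by at most this order. Call the remaining field $\varphi'$.

The Sudakov–Fernique inequality [13] allows us to replace $v\cdot Tv$ by $2g\cdot v/\sqrt N$ in the expected maximum over unit vectors $v$, where $g$ is a standard Gaussian vector. Completing the square gives
$$\mathbb E_T\,\lambda_{\max}(\vartheta T\pm\varphi')\le\vartheta+\frac{\vartheta^2}N\sum_a\frac1{\vartheta\mp\varphi'_a}\le2\vartheta+\frac{CnL}\vartheta .$$

The sum of the $k/2$ largest eigenvalues is an $O(1)$-Lipschitz function of the standardised entries of $T$. A union bound over $\Sigma$ thus costs only $O(\sqrt{kL})$. Consequently,
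$$\vartheta K+\tfrac12\sigma\cdot\hat J\sigma\le k\,(2\vartheta+CnL/\vartheta)$$
for large $N$. Bounding $(1-\vartheta)K$ by its free value proves (20).

### 7.2 The Jump of the Filling

Let $\mu=-2+\delta$. A frozen configuration with one electron per site has grand potential at most $2-cJ$ per site, where $c>0$ is the Sherrington–Kirkpatrick ground state constant. Fix $J_1$ so that $2-cJ_1<-1$, and consider $J\le J_1+1$.

The failure probabilities in Section 7.1 are exponentially small in $N$. Hence (20) holds simultaneously for all fillings between $\delta^3$ and a small constant $n_0$. By (6), smaller fillings have grand potential per site at least $-C\delta^4$. For $\delta^3\le n\le n_0$, the grand potential per site is
$$\tfrac35(3\pi/4)^{2/3}n^{5/3}-\delta n+O\big(n^{11/6}\sqrt L\big)+o(n^{5/3}).$$
For small enough $n_0$, this is positive whenever $C\delta^{3/2}\le n\le n_0$, while the empty band has value zero. These fillings never occur. Among smaller fillings the minimum is at $n\sim4\delta^{3/2}/3\pi$.

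Let $\Omega_<(J)$ and $\Omega_>(J)$ be the limiting grand potentials per site, restricted to fillings below and above the excluded interval. Both are concave and even in $J$.

The function $\Omega_<$ lies in $[-C\delta^{5/2},0]$, so its slope on $[0,J_1]$ is $O(\delta^{5/2})$. For small $\delta$ we have $\Omega_>(0)\ge c'>0$, with $c'$ independent of $\delta$, and $\Omega_>(J_1)<-1$. By concavity, the slope of $\Omega_>$ is at most $-c'/J_1$ wherever $\Omega_>\le0$ on $[0,J_1]$.

The two branches therefore cross exactly once in this interval, with different slopes. At the crossing the filling jumps to at least $n_0$. This proves Theorem 2.
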